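\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Infinite solutions to the Pentagon Equation]{Bijective solutions to the Pentagon Equation on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20M10, 16T25, Secondary: 20E22, 16T05, 22A15, 18N50}
\keywords{Pentagon equation, Set-theoretic solution, Matched pair of groups, Semigroup, Positive basis, 2-Segal set}

\begin{document}

\begin{abstract}
Colazzo, Okni\'nski and Van Antwerpen showed that every finite bijective set-theoretic solution $(S,s)$ to the Pentagon Equation comes from a set and a matched pair of groups. We determine exactly which solutions, of any cardinality, have this form. They are those whose associated semigroup contains an idempotent but no arbitrarily long chains of idempotents. This leads to a classification of all solutions of finite order, of all continuous bijective solutions on compact spaces, of all biregular solutions on algebraic varieties, and of all commutative or cocommutative bijective solutions. We also determine all Hopf algebras having a set-theoretic basis, which proves a conjecture of Colazzo and Janssens. Finally, we show that the remaining solutions behave very differently: every semigroup embeds in the semigroup of a bijective solution.
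\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a nonempty set. A map $s\colon S\times S\to S\times S$ is a \emph{set-theoretic solution to the Pentagon Equation}, or briefly a \emph{solution}, if
\[
s_{23}s_{13}s_{12}=s_{12}s_{23},
\]
where $s_{ij}$ applies $s$ to the coordinates $i$ and $j$ of $S^3$. The first component of $s(x,y)=(xy,\theta_x(y))$ is then an associative multiplication on $S$ \cite{KS98}.

Bijective solutions are discrete examples of the multiplicative unitaries of Baaj and Skandalis \cite{BS93}. They arise from factorizations of groups \cite{KR07}, and they are equivalent to $2$-Segal semi-simplicial sets with one vertex and one edge \cite[\S3.7]{DK19}. The basic examples are attached to a nonempty set $X$ and a matched pair of groups $(A,G,\sigma,\delta)$, a notion recalled in Section~\ref{sec:matched}. Namely, the formula
\begin{equation}\label{eq:star}\tag{$\star$}
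s\big((\xi,a,g),(\eta,b,h)\big)=\big((\xi,a,gh),(\eta,\,b\,\delta_g(a)^{-1},\,\sigma_{\delta_g(a)}(h))\big)
\end{equation}
defines a bijective solution on $X\times A\times G$.

Colazzo, Okni\'nski and Van Antwerpen \cite{COV24} proved that every \emph{finite} bijective solution is isomorphic to one of these. For infinite sets only special cases have been treated. Colazzo, Jespers and Kubat \cite{CJK20} classified the solutions with $s^2=\id$. For $s$ of finite order they showed that the semigroup $S$ is simple, and that it is a left group provided that $s$ also satisfies the reversed Pentagon Equation. Commutative solutions were studied by Castelli \cite{Ca24}. Colazzo and Janssens \cite{CJ26} described those cocommutative solutions that can be obtained from a Hopf algebra. In the measurable category, Baaj and Skandalis \cite{BS98} showed that pentagonal transformations satisfying additional regularity assumptions come, almost everywhere, from matched pairs of locally compact groups; see also \cite[Proposition~5.1]{BSV03}.

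In this paper we find the exact range of validity of \eqref{eq:star}. The idempotents of a semigroup are ordered by $e\le n$ if $en=ne=e$. Idempotents $e,e'$ are \emph{conjugate} if $e=pq$ and $e'=qp$ for some elements $p,q$. We call an idempotent \emph{strongly maximal} if every idempotent conjugate to it is maximal. A semigroup $S$ is \emph{left simple} if $Sy=S$ for every $y\in S$. Our main result is the following.

\begin{thm}\label{main}
Let $(S,s)$ be a bijective solution of arbitrary cardinality. The following conditions are equivalent:
\begin{enumerate}
\item $(S,s)$ is isomorphic to the solution \eqref{eq:star}, for some set $X$ and some matched pair of groups $(A,G,\sigma,\delta)$;
\item $(S,\cdot)$ is left simple;
\item $(S,\cdot)$ has an idempotent, and there is a finite bound on the lengths of its chains of idempotents;
\item $(S,\cdot)$ has a strongly maximal idempotent.
\end{enumerate}
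The cardinality of $X$ and the isomorphism class of the matched pair then form a complete invariant of $(S,s)$. Moreover, these conditions hold in each of the following cases:
\begin{enumerate}
\item[(a)] $s$ has finite order;
\item[(b)] $S$ is a compact Hausdorff space and $s$ is continuous;
\item[(c)] $S$ is a variety over an algebraically closed field and $s$ is an automorphism of the variety $S\times S$;
\item[(d)] $s$ is commutative or cocommutative;
\item[(e)] $S$ is a basis of a Hopf algebra $(H,\star,\Delta)$ and $s$ is the restriction of the map $x\otimes y\mapsto y_{(2)}\star x\otimes y_{(1)}$.
\end{enumerate}
\end{thm}

A finite bijective solution trivially satisfies each of (3), (a), (b) and (c), so each of them extends the classification in \cite{COV24}. In case (a) the order of $s$ is the exponent of the matched product $G\bowtie A$. In cases (b) and (c) the decomposition respects the topological or algebraic structure. Case (e) yields all Hopf algebras with a set-theoretic basis, over any field and in any dimension. In particular, such a Hopf algebra has a positive basis in the sense of \cite{LYZ01}. This was conjectured in \cite{CJ26}, where it is proved in finite dimension and characteristic zero.

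Solutions that are not of the form \eqref{eq:star} have long been known; see Example~\ref{ex:semifield}. By Theorem~\ref{main}, such a solution has either no idempotent or arbitrarily long chains of idempotents. Our second result shows how large both of these classes are.

\begin{thm}\label{universal}
Every semigroup $T$ embeds in the semigroup $(S,\cdot)$ of a bijective solution with $|S|\le\max(|T|,\aleph_0)$. If $T$ has no idempotent, then $S$ can be chosen without idempotents.
\end{thm}

In \cite{COV24}, the structure of $(S,\cdot)$ and the bijectivity of the maps $\theta_x$ are obtained by counting. We replace counting by the observation that, as soon as one idempotent exists, every element of $S$ factors through an idempotent (Lemma~\ref{lem:through}). In Section~\ref{sec:idem} this is used to show that each of (2), (3) and (4) produces a common right identity for $(S,\cdot)$ and the dual semigroup $(S,\circ)$. In Section~\ref{sec:matched} we derive \eqref{eq:star} from such an element. The idea of locating $G$ and $A$ in these two semigroups is taken from \cite{COV24}, but no retract is needed.

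Section~\ref{sec:order} deals with solutions of finite order, for which the difficulty is to find an idempotent at all. Cases (b)--(e) are settled in Section~\ref{sec:classes}. Theorem~\ref{universal} is proved in Section~\ref{sec:universal}, by a construction with dissected polygons, and examples are given in Section~\ref{sec:remarks}.

\section{Idempotents of bijective solutions}\label{sec:idem}

In this section we show that conditions (2)--(4) of Theorem~\ref{main} are equivalent. Throughout, $(S,s)$ is a bijective solution. An \emph{isomorphism} $(S,s)\to(S',s')$ is a bijection $\varphi\colon S\to S'$ with $(\varphi\times\varphi)s=s'(\varphi\times\varphi)$.

Evaluated at $(x,y,z)$, the Pentagon Equation says that $(xy)z=x(yz)$ and
\begin{equation}\label{eq:PE}
s\big(\theta_x(y),\theta_{xy}(z)\big)=\big(\theta_x(yz),\theta_y(z)\big).
\end{equation}
The first component of \eqref{eq:PE} reads $\theta_x(yz)=\theta_x(y)\theta_{xy}(z)$. Equivalently,
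\begin{equation}\label{eq:shift}
s(x,y)=(u,v)\quad\Longrightarrow\quad s(x,yz)=(uz,\,v\,\theta_u(z)).
\end{equation}
Following \cite{COV24}, we write $s^{-1}(u,v)=(\psi_v(u),v\circ u)$. If $\tau$ is the flip, then $\tau s^{-1}\tau\colon(x,y)\mapsto(x\circ y,\psi_x(y))$ is again a bijective solution, called the \emph{dual} of $s$; see \cite{KR07,COV24}. So $\circ$ is associative, and every statement has a dual one, in which $(\cdot,\theta)$ and $(\circ,\psi)$ are exchanged. The definitions and the second component of \eqref{eq:PE} give
\begin{equation}\label{eq:inverse}
y=\theta_x(y)\circ(xy),\qquad u=\psi_v(u)\,(v\circ u),\qquad \theta_{v\circ u}=\theta_v\theta_u .
\end{equation}

\begin{defn}
An element $f\in S$ is \emph{stationary} if $s(f,f)=(f,f)$.
\end{defn}

\begin{lem}\label{lem:stationary}
Let $e\in S$ be an idempotent and let $f=\theta_e(e)$. Then $f$ is stationary. Moreover, if $s(a,b)=(e,v)$, then
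\[
s(a,be)=(e,vf)\qquad\text{and}\qquad s(ea,b)=(e,v\circ f).
\]
\end{lem}

\begin{proof}
The first assertion is \eqref{eq:PE} with $x=y=z=e$, and the first equality is \eqref{eq:shift} with $z=e$. Applying \eqref{eq:PE} to $(e,a,b)$, we get $s(\theta_e(a),\theta_{ea}(b))=(f,v)$. Hence $\theta_{ea}(b)=v\circ f$. As $eab=e$, the second equality follows.
\end{proof}

\begin{lem}\label{lem:through}
Assume that $S$ has an idempotent. Then for every $t\in S$ there exist $t',t''\in S$ and an idempotent $n$ such that
\[
t=t't'',\qquad t'n=t',\qquad nt''=t''.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:stationary} there is a stationary element $f$. Put $(t',t'')=s^{-1}(t,f)$ and $(n,m)=s^{-1}(t'',f)$, so that $t=t't''$ and $t''=nm$. By \eqref{eq:PE},
\[
s\big(\theta_{t'}(n),\theta_{t'n}(m)\big)=\big(\theta_{t'}(t''),\theta_n(m)\big)=(f,f)=s(f,f).
\]
Therefore $\theta_{t'}(n)=\theta_{t'n}(m)=f$. It follows that $s(t'n,m)=(t,f)=s(t',t'')$. So $t'n=t'$ and $m=t''$, whence $nt''=t''$. Finally, $s(t',n)=(t',f)$, and \eqref{eq:shift} gives $s(t',n^2)=(t'n,f^2)=(t',f)$. Thus $n^2=n$.
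\end{proof}

An infinite left simple semigroup need not contain an idempotent. This does not happen for the semigroup of a bijective solution.

\begin{lem}\label{lem:leftsimple}
If $S$ is left simple, then $S$ has an idempotent.
\end{lem}

\begin{proof}
Let $x\in S$ and choose $w$ with $w\,\theta_x(x^2)=\theta_{x^2}(x)$. Put $(a,m)=s^{-1}(x,w)$. By \eqref{eq:shift},
\[
s(a,mx^2)=\big(x^3,w\,\theta_x(x^2)\big)=s(x^2,x).
\]
So $a=x^2$ and $mx^2=x$, and also $x^2m=am=x$. Hence $xm=mx^2m=mx$, and $(xm)^2=(mx)(xm)=xm$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:criterion}
For a bijective solution $(S,s)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is left simple;
\item[(ii)] $S$ has an idempotent, and its chains of idempotents have bounded length;
\item[(iii)] $S$ has a strongly maximal idempotent;
\item[(iv)] there is a stationary element $1\in S$ with $x1=x=x\circ1$ for all $x\in S$.
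\end{enumerate}
In particular, $s$ satisfies these conditions if and only if its dual does.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). An idempotent exists by Lemma~\ref{lem:leftsimple}. Every idempotent $e$ is a right identity, because $S=Se$. So $e\le n$ implies $e=ne=n$.

(ii)$\Rightarrow$(iii). Define the height of an idempotent $e$ to be the greatest length of a chain of idempotents in $eSe$. It is strictly increasing with respect to $\le$. If $e=pq$ and $e'=qp$ are idempotents, then $x\mapsto qxp$ is an isomorphism $eSe\to e'Se'$, with inverse $y\mapsto pyq$. So conjugate idempotents have the same height, and an idempotent of greatest height is strongly maximal.

(iii)$\Rightarrow$(iv). Let $e$ be strongly maximal. We claim that
\begin{equation}\label{eq:claim}
ab=e\quad\Longrightarrow\quad be=b\ \text{ and }\ ea=a .
\end{equation}
By Lemma~\ref{lem:through}, write $b=b'b''$ with $b'n=b'$ and $nb''=b''$ for an idempotent $n$. Put $p=eab'$ and $q=b''e$. Then $pq=e$ and $ep=p$, so $qp$ is an idempotent conjugate to $e$. Since $nq=q$ and $pn=p$, we have $qp\le n$, and therefore $qp=n$. Consequently,
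\[
b=b'nb''=b'(b''eab')b''=beab=be .
\]
Similarly, write $a=a'a''$ with $a'm=a'$ and $ma''=a''$ for an idempotent $m$. The same argument with $p=ea'$ and $q=a''be$ gives $m=a''bea'$. Hence $a=a'ma''=abea=ea$, and \eqref{eq:claim} is proved.

Now let $1=\theta_e(e)$. Given $v\in S$, put $(a,b)=s^{-1}(e,v)$. By \eqref{eq:claim}, the pairs $(a,be)$, $(ea,b)$ and $(a,b)$ coincide. Lemma~\ref{lem:stationary} then shows that $1$ is stationary and $v1=v\circ1=v$.

(iv)$\Rightarrow$(i). By \eqref{eq:inverse}, $1=\psi_y(1)(y\circ1)=\psi_y(1)y$. So $x=x\psi_y(1)y\in Sy$ for all $x,y\in S$.

The last assertion holds because (iv) is self-dual.
\end{proof}

\section{From left simple solutions to matched pairs of groups}\label{sec:matched}

A \emph{matched pair of groups} $(A,G,\sigma,\delta)$ consists of two groups, a left action $\sigma$ of $A$ on the set $G$, and a right action $\delta$ of $G$ on the set $A$, subject to
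\begin{equation}\label{eq:mp}
\sigma_a(gh)=\sigma_a(g)\sigma_{\delta_g(a)}(h),\qquad \delta_g(ab)=\delta_{\sigma_b(g)}(a)\delta_g(b).
\end{equation}
These identities imply $\sigma_a(1)=1$ and $\delta_g(1)=1$. Equivalently, one has a group $G\bowtie A=GA$ with $G\cap A=\{1\}$, in which $ag=\sigma_a(g)\delta_g(a)$; see \cite{Ta03}. An isomorphism of matched pairs is a pair of group isomorphisms preserving both actions.

By \cite[Theorem~4.1]{COV24}, which holds for arbitrary groups, \eqref{eq:star} is a bijective solution when $|X|=1$. For general $X$ it is the product of that solution with the identity solution on $X$. Its semigroup is clearly left simple.

To prove the converse, we fix a bijective solution $(S,s)$ and an element $1$ as in Theorem~\ref{thm:criterion}(iv). Define
\[
\gamma(x)=1x,\qquad \alpha(x)=1\circ x,\qquad G=\gamma(S),\qquad A=\alpha(S).
\]
Since $1$ is a right identity for both operations, $\gamma$ is an endomorphism of $(S,\cdot)$, $\alpha$ is an endomorphism of $(S,\circ)$, and
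\[
xy=x\gamma(y),\qquad x\circ y=x\circ\alpha(y).
\]

\begin{lem}\label{lem:groups}
The following statements hold:
\begin{enumerate}
\item $(G,\cdot)$ and $(A,\circ)$ are groups with identity $1$, in which $g^{-1}=\psi_g(1)$ and $a^{-1}=\theta_a(1)$.
\item $\alpha(G)=\gamma(A)=\{1\}$.
\item $\theta_1=\psi_1=\id$, and $\theta_x=\theta_{\alpha(x)}$, $\psi_x=\psi_{\gamma(x)}$ for all $x\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality, it suffices to prove one half of each statement.

(1) The set $G$ is a monoid with identity $1$. For $g\in G$ we have $\psi_g(1)g=1$ by \eqref{eq:inverse}, so $1\psi_g(1)$ is a left inverse of $g$ in $G$. Hence $G$ is a group, and $\psi_g(1)=\psi_g(1)gg^{-1}=g^{-1}$.

(2) By (1), $s^{-1}(1,g)=(g^{-1},g)$, so $\theta_{g^{-1}}(g)=g$. Then
\[
1=\theta_1(g^{-1}g)=\theta_1(g^{-1})\theta_{g^{-1}}(g)=\theta_1(g^{-1})g,
\]
whence $\theta_1(g^{-1})=g^{-1}$. Thus $s(1,g)=(g,g)$ for every $g\in G$, which gives $g\circ g=g$. So $\alpha(g)$ is an idempotent of the group $A$.

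(3) By \eqref{eq:inverse} and (2), $y=\theta_1(y)\circ\alpha(1y)=\theta_1(y)$ for all $y$. Therefore $\theta_{\alpha(x)}=\theta_1\theta_x=\theta_x$.
\end{proof}

Let $E=\gamma^{-1}(1)$. This is the set of idempotents of $(S,\cdot)$, and each of them is a right identity. Put $X=E\cap\alpha^{-1}(1)$.

\begin{lem}\label{lem:coordinates}
The map $X\times A\times G\to S$, $(\xi,a,g)\mapsto(\xi\circ a)g$, is a bijection, and it maps $X\times A\times\{1\}$ onto $E$.
\end{lem}

\begin{proof}
If $u,v\in E$, then $\psi_v=\id$, so $u=u(v\circ u)$ by \eqref{eq:inverse}. Applying $\gamma$, we get $v\circ u\in E$. So $E$ is closed under $\circ$, and it contains $A$ by Lemma~\ref{lem:groups}(2). Every $x\in S$ is uniquely of the form $eg$ with $e\in E$ and $g\in G$, namely for $g=\gamma(x)$ and $e=xg^{-1}$. Every $e\in E$ is uniquely of the form $\xi\circ a$ with $\xi\in X$ and $a\in A$, namely for $a=\alpha(e)$ and $\xi=e\circ a^{-1}$.
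\end{proof}

\begin{thm}\label{thm:structure}
For $a\in A$ and $g\in G$ put $\sigma_a(g)=\gamma(\theta_a(g))$ and $\delta_g(a)=\alpha(ag)$. Then $(A,G,\sigma,\delta)$ is a matched pair of groups, and the bijection of Lemma~\ref{lem:coordinates} is an isomorphism from the solution \eqref{eq:star} onto $(S,s)$.
\end{thm}

\begin{proof}
Let $x\in S$ and $e\in E$. By \eqref{eq:inverse}, $e=\theta_x(e)\circ(xe)=\theta_x(e)\circ\alpha(x)$. Hence $\theta_x(e)=e\circ\alpha(x)^{-1}\in E$. For $h\in G$ we obtain
\begin{equation}\label{eq:theta}
\theta_x(eh)=\theta_x(e)\theta_x(h)=\big(e\circ\alpha(x)^{-1}\big)\,\sigma_{\alpha(x)}(h).
\end{equation}
Applying $\alpha$ to $h=\theta_x(h)\circ(xh)$ gives $\alpha(xh)=\alpha(\theta_x(h))^{-1}$. By Lemma~\ref{lem:groups}(3), this element does not change if $x$ is replaced by $\alpha(x)$. Together with \eqref{eq:theta}, this shows that
\begin{equation}\label{eq:equivariant}
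\gamma(\theta_x(y))=\sigma_{\alpha(x)}(\gamma(y)),\qquad \alpha(xy)=\delta_{\gamma(y)}(\alpha(x))
\end{equation}
for all $x,y\in S$.

Clearly $\sigma_1=\id$ and $\delta_1=\id$. By \eqref{eq:equivariant},
\begin{align*}
\sigma_{a\circ b}(g)&=\gamma(\theta_a\theta_b(g))=\sigma_a\sigma_b(g),\\
\delta_{gh}(a)&=\alpha((ag)h)=\delta_h\delta_g(a),\\
\sigma_a(gh)&=\gamma(\theta_a(g))\,\gamma(\theta_{ag}(h))=\sigma_a(g)\,\sigma_{\delta_g(a)}(h).
\end{align*}
Moreover, \eqref{eq:shift} with $(u,v,z)=(b,a,g)$ yields $(a\circ b)g=(a\,\theta_b(g))\circ(bg)$. Applying $\alpha$, we get $\delta_g(a\circ b)=\delta_{\sigma_b(g)}(a)\circ\delta_g(b)$. So we have a matched pair.

Finally, let $x=(\xi\circ a)g$ and $y=(\eta\circ b)h$. Then $xy=(\xi\circ a)gh$, and $\alpha(x)=\delta_g(a)$ by \eqref{eq:equivariant}. Now \eqref{eq:theta} gives
\[
\theta_x(y)=\big(\eta\circ b\circ\delta_g(a)^{-1}\big)\,\sigma_{\delta_g(a)}(h),
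\]
which is \eqref{eq:star}.
\end{proof}

\begin{pro}\label{pro:iso}
Two solutions of the form \eqref{eq:star} are isomorphic if and only if their sets $X$ have the same cardinality and their matched pairs are isomorphic.
\end{pro}

\begin{proof}
Sufficiency is clear. The stationary elements of \eqref{eq:star} are the elements $(\xi,1,1)$, so $|X|$ is an invariant. Let $1=(\xi_0,1,1)$ be any one of them. From \eqref{eq:star} one reads off
\[
1\,(\xi,a,g)=(\xi_0,1,g),\qquad (\xi_0,b,1)\circ(\xi,a,g)=(\xi_0,b\,\delta_g(a),1).
\]
Hence $(1S,\cdot)$ and $(1\circ S,\circ)$ are copies of the given groups $G$ and $A$, on which the formulas $1\theta_a(g)$ and $1\circ(ag)$ return the given actions. An isomorphism of solutions preserves stationary elements and the operations $\cdot$, $\circ$, $\theta$. So it induces an isomorphism of the matched pairs.
\end{proof}

Theorems~\ref{thm:criterion} and~\ref{thm:structure} and Proposition~\ref{pro:iso} prove Theorem~\ref{main}, apart from the cases (a)--(e).

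\section{A complete description of solutions of finite order}\label{sec:order}

In this section we treat case (a). Relation \eqref{eq:R} below was observed in the proof of \cite[Proposition~2.2]{CJK20}. In an abstract semigroup it does not force the existence of an idempotent, and we obtain one by comparing stabilizers.

\begin{thm}\label{thm:order}
Every solution of finite order is isomorphic to one of the form \eqref{eq:star}.
\end{thm}

\begin{proof}
Let $s^n=\id$, where we may assume that $n\ge2$. The first component of $s^n(x,y)$ lies in $xyS$. Hence
\begin{equation}\label{eq:R}
x\in xyS\qquad\text{for all }x,y\in S.
\end{equation}
If $e\le m$ are idempotents, then $m\in meS=eS$, so $m=em=e$. By Theorems~\ref{thm:criterion} and~\ref{thm:structure}, it remains to find an idempotent.

For $u\in S$ let $P(u)=\{z\in S: uz=u\}$. Suppose that $s(x,y)=(u,v)$, so that $y=v\circ u$. Then $yz=y$ if and only if $s(x,yz)=(u,v)$. By \eqref{eq:shift}, this means that
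\begin{equation}\label{eq:stab}
P(v\circ u)=\{z\in P(u):\theta_u(z)\in P(v)\}.
\end{equation}
Fix $c\in S$, and let $c_k$ be its $k$-th power in $(S,\circ)$. Since $\theta_{c_k}=\theta_c^k$, it follows from \eqref{eq:stab} by induction that
\[
P(c_k)=\{z\in S:\theta_c^j(z)\in P(c)\text{ for }0\le j<k\}.
\]
Let $z\in P(c_n)$. Then $s^j(c,z)=(c,\theta_c^j(z))$ for $0\le j\le n$. As $s^n=\id$, we get $\theta_c^n(z)=z\in P(c)$. This proves that $P(c_n)\subseteq P(c_{n+1})$.

Now put $(x,y)=s^{-1}(c_n,c)$, so that $y=c_{n+1}$ and $xy=c_n$. By \eqref{eq:R} there is $w\in S$ with $xyw=x$. Then $c_nwy=xy=c_n$, so $wy\in P(c_n)\subseteq P(y)$. Thus $ywy=y$, and $yw$ is an idempotent.
\end{proof}

\begin{cor}\label{cor:order}
Let $n\ge1$. The isomorphism classes of solutions with $s^n=\id$ correspond bijectively to the pairs formed by a nonzero cardinal and an isomorphism class of matched pairs $(A,G,\sigma,\delta)$ such that the exponent of $G\bowtie A$ divides $n$.
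\end{cor}

\begin{proof}
In view of Theorem~\ref{thm:order} and Proposition~\ref{pro:iso}, we only have to compute the order of \eqref{eq:star}. We use the notation of Section~\ref{sec:matched}. Let $(x_k,y_k)=s^k(x_0,y_0)$, $a_k=\alpha(x_k)$ and $g_k=\gamma(y_k)$. Since $x_{k+1}=x_ky_k$ and $y_k=y_{k+1}\circ x_{k+1}$, we have in $S$
\begin{equation}\label{eq:orbit}
x_n=x_0\,g_0\cdots g_{n-1},\qquad y_0=y_n\circ a_n\circ\cdots\circ a_1 .
\end{equation}
By \eqref{eq:equivariant}, the relation $a_kg_k=g_{k+1}a_{k+1}$ holds in the group $G\bowtie A$. So $(g_ka_k)^n=g_k(g_{k+1}a_{k+1})^{n-1}a_k$, and by induction
\begin{equation}\label{eq:power}
(g_ka_k)^n=(g_k\cdots g_{k+n-1})(a_{k+n-1}\cdots a_k).
\end{equation}
If the exponent divides $n$, then both factors on the right of \eqref{eq:power} are trivial for every $k$, and \eqref{eq:orbit} gives $s^n=\id$. Conversely, let $s^n=\id$. Then \eqref{eq:orbit} gives $g_0\cdots g_{n-1}=1$ in $G$ and $a_n\cdots a_1=1$ in $A$. As $a_n=a_0$, also $a_{n-1}\cdots a_0=1$. Hence $(g_0a_0)^n=1$, and $g_0a_0$ is an arbitrary element of $G\bowtie A$.
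\end{proof}

For $n=2$ the group $G\bowtie A$ is an elementary abelian $2$-group, and we recover the classification in \cite{CJK20}.

\section{Further classes of solutions given by matched pairs}\label{sec:classes}

In this section we prove the cases (b)--(e) of Theorem~\ref{main}. Varieties are taken over an algebraically closed field, and they need not be affine or irreducible.

\begin{thm}\label{thm:geometric}
Let $(S,s)$ be a bijective solution.
\begin{enumerate}
\item If $S$ is a compact Hausdorff space and $s$ is continuous, then a homeomorphism identifies $(S,s)$ with \eqref{eq:star}, where $X$ is a compact space and $A,G$ are compact groups acting continuously on each other.
\item If $S$ is a variety and $s$ is an automorphism of $S\times S$, then an isomorphism of varieties identifies $(S,s)$ with \eqref{eq:star}, where $X$ is a variety and $A,G$ are algebraic groups acting algebraically on each other.
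\end{enumerate}
\end{thm}

\begin{proof}
In both cases $s^{-1}$ is a map of the same kind as $s$. The subsets $X,A,G$ of Section~\ref{sec:matched} are defined by equations. The group operations, the actions, the bijection of Lemma~\ref{lem:coordinates} and its inverse are all composed of the constant $1$ and the components of $s^{\pm1}$. So it is enough to verify one of the conditions of Theorem~\ref{thm:criterion}.

(1) Every nonempty compact Hausdorff topological semigroup has an idempotent \cite{Nu52}. We recall a standard consequence: if $xy=n$ in a compact monoid $M$ with identity $n$, then $x$ and $y$ are units. Indeed, the closure of $\{(x^k,y^k):k\ge1\}$ in $M\times M$ contains an idempotent $(i,j)$. We have $ij=n$, so $i=i(ij)=n$. Also $i\in Mx$, because $Mx$ is closed. So $x$ has a left inverse as well.

For an idempotent $e$, let $U(e)$ be the set of idempotents $n$ with $e\in SnS$. This set is compact and contains $e$, and $n\in U(e)$ implies $U(n)\subseteq U(e)$. By compactness and Zorn's lemma we can choose $e$ with $U(e)$ minimal. Let $e'\le n$ be idempotents, with $e'$ conjugate to $e$. Then $n\in U(e)$, so $U(n)=U(e)$ contains $e$. Hence $n\in SeS=Se'S$, and we can write $n=ue'v$ with $u,v$ in the compact monoid $nSn$. By the previous paragraph $u$ and $v$ are units. So $e'$ is a unit of $nSn$, that is, $e'=n$. Thus $e$ is strongly maximal.

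(2) Every algebraic semigroup has an idempotent \cite[\S2.1]{Br14}. For an idempotent $e$, the set $eSe=\{x:exe=x\}$ is closed. Being an image of $S$, it has no more irreducible components than $S$. Let $\nu_d(e)$ be the number of its components of dimension $d$. Only finitely many sequences $\nu(e)=(\nu_{\dim S}(e),\dots,\nu_0(e))$ can occur.

Let $e<n$, so that $eSe\subsetneq nSn$. Let $d$ be the greatest dimension of a component of $nSn$ not contained in $eSe$. The two sets have the same components of dimension greater than $d$, and $\nu_d(e)<\nu_d(n)$. So $\nu(e)$ is lexicographically smaller than $\nu(n)$, and chains of idempotents have bounded length.
\end{proof}

A solution is \emph{commutative} if $s_{12}s_{13}=s_{13}s_{12}$, that is, if $xyz=xzy$ and $\theta_{xy}=\theta_x$ for all $x,y,z$. It is \emph{cocommutative} if $s_{13}s_{23}=s_{23}s_{13}$, that is, if $x\theta_y(z)=xz$ and $\theta_x\theta_y=\theta_y\theta_x$ for all $x,y,z$. Duality exchanges the two notions.

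\begin{pro}\label{pro:commutative}
Up to isomorphism, the cocommutative bijective solutions are the solutions \eqref{eq:star} with $A$ abelian and $\sigma$ trivial. The commutative ones are those with $G$ abelian and $\delta$ trivial.
\end{pro}

\begin{proof}
Let $s$ be cocommutative, let $u,v\in S$ and put $(x,y)=s^{-1}(u,v)$. Then $u=xy=x\theta_x(y)=xv$, so $S$ is left simple. By Theorems~\ref{thm:criterion} and~\ref{thm:structure}, both $s$ and its dual are of the form \eqref{eq:star}. In \eqref{eq:star} we have $\theta_x=\theta_{\alpha(x)}$, and $a\mapsto\theta_a$ is a faithful action of $A$. So the four identities above say, respectively, that $G$ is abelian, $\delta$ is trivial, $\sigma$ is trivial and $A$ is abelian.
\end{proof}

Now let $H$ be a Hopf algebra over a field, with product $\star$, counit $\varepsilon$ and antipode $\kappa$. The map $\Phi(y\otimes x)=y_{(1)}\otimes y_{(2)}\star x$ satisfies $\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{12}$, and it has the inverse $y\otimes x\mapsto y_{(1)}\otimes\kappa(y_{(2)})\star x$. As in \cite{CJ26}, a basis $S$ of $H$ is called \emph{$\Phi$-set theoretic} if $\Phi$ maps $\{y\otimes x:x,y\in S\}$ into itself. Since $\Phi$ is invertible, it then permutes this set. So $\tau\Phi\tau$ restricts to a bijective solution $(S,s)$, given by
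\begin{equation}\label{eq:hopf}
xy\otimes\theta_x(y)=y_{(2)}\star x\otimes y_{(1)} .
\end{equation}

\begin{thm}\label{thm:hopf}
Let $S$ be a $\Phi$-set theoretic basis of a Hopf algebra $H$. Then $(S,s)$ is isomorphic to \eqref{eq:star}, with $|X|=1$ and $A$ finite. After multiplication by a single nonzero scalar, the basis consists of elements $[a,g]$, for $a\in A$ and $g\in G$, such that
\[
[b,h]\star[a,g]=\begin{cases}[a,gh]&\text{if }b=\delta_g(a),\\0&\text{otherwise,}\end{cases}
\qquad
\varepsilon[a,g]=\begin{cases}1&\text{if }a=1,\\0&\text{otherwise,}\end{cases}
\]
\[
1_H=\sum_{a\in A}[a,1],\qquad \Delta[b,h]=\sum_{a\in A}[ba^{-1},\sigma_a(h)]\otimes[a,h],
\]
and $\kappa[b,h]=[a,g]$, where $ag=(bh)^{-1}$ in $G\bowtie A$. In particular, $H$ is a bicrossed product, and all its structure constants in this basis are $0$ or $1$.
\end{thm}

\begin{proof}
Applying $\varepsilon\otimes\id$ to \eqref{eq:hopf}, we get $\varepsilon(xy)\theta_x(y)=\varepsilon(x)y$. Since $y$ and $\theta_x(y)$ are basis vectors,
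\begin{equation}\label{eq:counit}
\varepsilon(xy)=\varepsilon(x),\qquad\text{and}\qquad\theta_x=\id\ \text{ whenever }\varepsilon(x)\ne0 .
\end{equation}
The map $\tau\Phi\tau$ fixes $x\otimes1_H$ and permutes the basis of $H\otimes H$. Hence $xe=x$ for every $e\in S$ in the support of $1_H$. As $\varepsilon(1_H)=1$, we can choose such an $e$ with $\varepsilon(e)\ne0$. Let $y\in S$ and $(u,v)=s^{-1}(e,y)$. By \eqref{eq:counit}, $\varepsilon(u)\neq0$ and $v=\theta_u(v)=y$. So $x=xe=xuy$ for all $x$, and $S$ is left simple. We may therefore identify $(S,s)$ with \eqref{eq:star}.

By \eqref{eq:counit}, $\varepsilon(\xi,a,g)=0$ for $a\ne1$, while $\varepsilon(\xi,1,g)=d_\xi$ does not depend on $g$. Applying $\id\otimes\varepsilon$ to \eqref{eq:hopf} gives $y\star x=\varepsilon(\theta_x(y))\,xy$. So $(\eta,b,h)\star(\xi,a,g)$ equals $d_\eta\,(\xi,a,gh)$ if $b=\delta_g(a)$, and it is zero otherwise. Choose $\xi$ with $d_\xi\ne0$. If there were $\eta\ne\xi$ in $X$, then $z=d_\xi\,(\eta,1,1)-d_\eta\,(\xi,1,1)$ would be a nonzero element with $z\star H=0$. Hence $X=\{\xi\}$.

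Put $[a,g]=d_\xi^{-1}(\xi,a,g)$. The formulas for $\star$ and $\varepsilon$ follow. The equality $1_H\star[a,1]=[a,1]$ shows that the coefficient of $[a,h]$ in $1_H$ is $1$ for $h=1$ and $0$ otherwise. So $A$ is finite and $1_H$ is as stated. The formula for $\Delta$ follows from $\Delta(y)=\Phi(y\otimes1_H)$.

Finally, $\kappa(y)=(\varepsilon\otimes\id)\Phi^{-1}(y\otimes1_H)$. By \eqref{eq:star} and \eqref{eq:mp},
\[
\Phi^{-1}([b,h]\otimes[a,1])=[b\,\delta_g(a),g^{-1}]\otimes[a,g],\qquad\text{where }\sigma_a(g)=h^{-1}.
\]
This term contributes to $\kappa[b,h]$ exactly when $\delta_g(a)=b^{-1}$, that is, when $ag=h^{-1}b^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{From arbitrary semigroups to bijective solutions}\label{sec:universal}

In this section we prove Theorem~\ref{universal}. We work with the $2$-Segal semi-simplicial sets of Dyckerhoff and Kapranov \cite{DK19}. Only those with one vertex are needed, and we describe them directly.

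A \emph{polygon} is a finite totally ordered set $I$ with $|I|\ge2$, pictured as the vertices of a convex polygon in their cyclic order. A \emph{chord} is a subset $d=\{i<j\}$. Its two \emph{halves} are the interval $[i,j]$ and the complement of the interval $(i,j)$, and its \emph{open halves} are obtained from these by removing $d$. A chord \emph{separates} $J\subseteq I$ if both of its open halves meet $J$. It is a \emph{diagonal} of $I$ if it separates $I$, and a \emph{side} of $I$ otherwise. Two chords \emph{cross} if one separates the other.

\begin{defn}
A \emph{system} $Y$ is a contravariant functor from polygons and increasing injections to sets, with the following gluing property. For every diagonal $d$ of a polygon $I$, with halves $I'$ and $I''$, the restriction map
\[
Y(I)\longrightarrow Y(I')\times_{Y(d)}Y(I'')
\]
is bijective. Elements of $Y(I)$ with $|I|=2,3,4$ are called \emph{edges}, \emph{triangles} and \emph{tetrahedra}, respectively.
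\end{defn}

A system with exactly one edge determines a bijective solution on its set of triangles \cite[\S3.7]{DK19}. Indeed, write $x_{ijk}$ for the restriction of $x$ to $\{i,j,k\}$. The two diagonals of $\{0,1,2,3\}$ identify tetrahedra with pairs of triangles in two ways, and this defines a bijection
\begin{equation}\label{eq:flip}
s(x_{012},x_{023})=(x_{013},x_{123}).
\end{equation}
Any three triangles are of the form $(x_{012},x_{023},x_{034})$ with $x\in Y(\{0,\dots,4\})$. Both sides of the Pentagon Equation send this triple to $(x_{014},x_{124},x_{234})$.

Our aim is to identify all edges of a given system $Y$ without identifying any of its triangles.

\begin{defn}
A \emph{mosaic} on a polygon $N$ with $|N|\ge3$ consists of pairwise non-crossing diagonals, called \emph{walls}, and of a label $y_C\in Y(C)$ for each of the \emph{cells} $C$ into which the walls cut $N$. We require that the labels of the two cells adjacent to a wall restrict to \emph{different} edges on that wall. A polygon with two vertices carries a single mosaic, which has no cells.
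\end{defn}

Let $J\subseteq N$ with $|J|\ge2$. The \emph{pockets} of $J$ are the $|J|$ arcs of $N$ between cyclically consecutive vertices of $J$, endpoints included. Given a mosaic on $N$, let $\overline J$ be the union of $J$ and of all walls that separate $J$. We call $J$ \emph{closed} if $\overline J=J$.

\begin{lem}\label{lem:closure}
A wall separates $\overline J$ if and only if it separates $J$; in particular, $\overline J$ is closed. Moreover, $J$ is closed if and only if no wall crosses a side of $J$.
\end{lem}

\begin{proof}
Suppose that an open half $O$ of a wall $w$ contains an endpoint of a wall $w'$ separating $J$. Since $w$ and $w'$ do not cross, $O$ contains an open half of $w'$, so $O$ meets $J$. This proves the first assertion.

A wall crossing a side of $J$ separates $J$ and has an endpoint outside $J$. Conversely, let a wall have an endpoint outside $J$ and cross no side of $J$. Then it lies in a pocket of $J$, so it does not separate $J$.
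\end{proof}

By Lemma~\ref{lem:closure}, a mosaic restricts to every closed subset $J$. The walls of the restriction are the walls separating $J$. Its cells are the sets $C\cap J$ with at least three elements, labelled by the restrictions of the $y_C$. The closure of a subset of $J$ is the same in $J$ as in $N$, and restriction is transitive. Also, the pockets of a closed set $J$ are closed, and so is the union of $J$ with any of its pockets, because every side of such a set is a side of $J$ or of $N$.

\begin{lem}\label{lem:pockets}
Let $Z\subseteq N$ be polygons. Given a mosaic on $Z$ and a mosaic on each pocket of $Z$, there is a unique mosaic on $N$ in which $Z$ is closed and which restricts to the given ones.
\end{lem}

\begin{proof}
We attach the pockets one at a time. So it suffices to show that mosaics on the two halves of a diagonal $d$ come from a unique mosaic in which no wall crosses $d$. Consider the two cells adjacent to $d$. If their labels differ on $d$, then $d$ has to be a wall. If they agree on $d$, then $d$ cannot be a wall, and the gluing property of $Y$ provides a unique label for the union of the two cells. In both cases the edges along the other walls are unchanged, so we obtain a mosaic.
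\end{proof}

Let $Y^+(I)$ be the set of isomorphism classes of pairs $(N,\mu)$, where $N\supseteq I$ is a polygon and $\mu$ is a mosaic on $N$ such that $\overline I=N$. Isomorphisms are increasing bijections that fix $I$ and preserve the mosaics. For $J\subseteq I$, restriction of $\mu$ to $\overline J$ defines a map $Y^+(I)\to Y^+(J)$, and this makes $Y^+$ a functor.

\begin{pro}\label{pro:plus}
The functor $Y^+$ is a system. There is a morphism $Y\to Y^+$ that is injective on triangles and sends all edges to a single edge.
\end{pro}

\begin{proof}
Let $d=\{i<j\}$ be a diagonal of $I$, with halves $I'=[i,j]$ and $I''$. In any polygon $N$ containing $d$, denote by $N'$ and $N''$ the corresponding halves of $d$. A wall that does not cross $d$ lies in $N'$ or in $N''$, and a wall in $N''$ cannot separate a subset of $N'$. Hence, in any mosaic on a polygon containing $I'$, respectively $I''$, we have
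\begin{equation}\label{eq:halves}
\overline{I'}\subseteq N'\cup\overline d,\qquad\text{respectively}\qquad\overline{I''}\subseteq N''\cup\overline d .
\end{equation}

Let $(N,\mu)\in Y^+(I)$ and $Z=\overline d$. Consider a wall $w$ that separates $I$. If $w$ equals or crosses $d$, then $w\subseteq Z$. Otherwise $w$ lies in one half, say $N'$. Then one open half of $w$ lies in $N'$, so it meets $I'$, and the other contains an endpoint of $d$. So $w$ separates $I'$. It follows that $N=\overline{I'}\cup\overline{I''}$, and \eqref{eq:halves} gives
\[
\overline{I'}=N'\cup Z,\qquad\overline{I''}=N''\cup Z .
\]
Thus the images of $(N,\mu)$ in $Y^+(I')$ and $Y^+(I'')$ determine $N$, its subsets $I$ and $Z$, and the restrictions of $\mu$ to $Z$ and to every pocket of $Z$. By Lemma~\ref{lem:pockets} they determine $\mu$.

Conversely, let $(N_1,\mu_1)\in Y^+(I')$ and $(N_2,\mu_2)\in Y^+(I'')$ have the same image $(Z,\zeta)$ in $Y^+(d)$. By \eqref{eq:halves}, $N_1=N_1'\cup Z$ and $N_2=N_2''\cup Z$. Let $N$ be obtained by joining $N_1'$ and $N_2''$ along $d$. Then $N=N_1\cup N_2$ and $N_1\cap N_2=Z$. Each pocket of $Z$ in $N$ is a pocket of $Z$ in $N_1$ or in $N_2$, so it carries a mosaic. Lemma~\ref{lem:pockets} assembles these mosaics and $\zeta$ into a mosaic $\mu$ on $N$. The sets $N_1$ and $N_2$ are closed, and $\mu$ restricts to $\mu_1$ and $\mu_2$ by the uniqueness in that lemma. Hence $\overline{I'}=N_1$ and $\overline{I''}=N_2$, so $\overline I=N$. This proves the gluing property.

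The morphism $Y\to Y^+$ sends $y\in Y(I)$ to the mosaic on $N=I$ without walls. It has the label $y$ if $|I|\ge3$, and it does not depend on $y$ if $|I|=2$.
\end{proof}

Call an element of a system \emph{constant} if all its triangles are equal. By \eqref{eq:flip}, the constant tetrahedra of a system with one edge correspond to the stationary elements of its solution.

\begin{lem}\label{lem:ramsey}
If $Y^+$ has a constant tetrahedron, then so does $Y$.
\end{lem}

\begin{proof}
Let $f$ be the common triangle of a constant tetrahedron of $Y^+$. The three edges of $f$ coincide. So for $I=\{0,\dots,m\}$ with $m\ge5$ there is a unique $x\in Y^+(I)$ with $x_{0,i,i+1}=f$ for $0<i<m$. A tetrahedron is determined by its faces $012$ and $023$. Hence $x_{0ij}=f$ by induction on $j-i$, and then $x_{ijk}=f$ for all $i<j<k$. Thus $x$ is constant. By the gluing property, its restriction to $J\subseteq I$ depends only on $f$ and $|J|$.

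Let $r$ be the number of walls of this restriction for $|J|=2$. Let $\Lambda$ be the finite set of triangles of $Y$ that occur in the labels of this restriction for $|J|=6$. Neither $r$ nor $\Lambda$ depends on $m$.

Write $x=(N,\mu)$. Every vertex of $N$ lies in the closure of two vertices of $I$, so any three vertices lie in the closure of six. Therefore every triangle of every label of $\mu$ belongs to $\Lambda$.

Next, consider the tree whose vertices are the cells of $\mu$ and whose edges are the walls. By Lemma~\ref{lem:closure}, every wall separates $I$. Given a path of walls in the tree, choose a point of $I$ in the outer open half of the first wall, and another one in the outer open half of the last. Every wall of the path separates these two points. So the tree has diameter at most $r$.

The degree of a cell in the tree is at most its number of vertices, and $|N|>m$. Hence, as $m$ grows, $\mu$ has arbitrarily large cells. By Ramsey's theorem for triples coloured by $\Lambda$, the label of a sufficiently large cell restricts to a constant tetrahedron.
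\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Adjoin a new zero element $0$ to $T$. Let $Y_0(\{0,\dots,m\})$ be the set of sequences $(t_1,\dots,t_m)$ with $t_1\in T\cup\{0\}$ and $t_2,\dots,t_m\in T$. The restriction of such a sequence to $\{i_0<\dots<i_k\}$ has the entries $t_{i_{l-1}+1}\cdots t_{i_l}$, for $1\le l\le k$. Gluing along a diagonal replaces one entry of a sequence by a factorization of that entry. An element of $T$ has all its factors in $T$, so $Y_0$ is a system.

Put $Y_{k+1}=Y_k^+$, and let $Y_\infty$ be the direct limit along the morphisms of Proposition~\ref{pro:plus}. Direct limits of sets commute with fibre products, so $Y_\infty$ is a system. It has exactly one edge, and hence it defines a bijective solution $(S,s)$. The set $S$ is the increasing union of the sets of triangles of the $Y_k$. Since mosaics are finite objects, $|S|\le\max(|T|,\aleph_0)$.

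For $t,t'\in T$, the faces $012$, $023$ and $013$ of the tetrahedron $(0,t,t')$ are $(0,t)$, $(0,t')$ and $(0,tt')$. By \eqref{eq:flip}, the map $t\mapsto(0,t)$ embeds $T$ in $(S,\cdot)$.

Finally, suppose that $S$ has an idempotent. Then $S$ has a stationary element by Lemma~\ref{lem:stationary}, so some $Y_k$ has a constant tetrahedron. By Lemma~\ref{lem:ramsey}, $Y_0$ has a constant tetrahedron $(t_1,t_2,t_3)$. The equalities $(t_1,t_2)=(t_2,t_3)=(t_1,t_2t_3)$ show that $t_2\in T$ is an idempotent.
\end{proof}

\section{Concluding remarks and examples}\label{sec:remarks}

We finish with explicit solutions showing that both parts of condition (3) in Theorem~\ref{main} are needed. The construction is not new. It underlies the five-term relation for the dilogarithm, and related constructions appear in the work of Kashaev and Sergeev \cite{KS98} and of Kashaev \cite{Ka11}.

\begin{exa}\label{ex:semifield}
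Let $F$ be a semifield, that is, a multiplicative abelian group with an associative and commutative addition over which the multiplication distributes. Finite sequences in $F$, taken up to a common factor, form a system with one edge, in which restriction adds consecutive entries. If the triangle $(a,b)$ is recorded by $b/a$, then \eqref{eq:flip} becomes the bijective solution
\[
s(x,y)=\Big(x+y+xy,\ \frac{(1+x)y}{x}\Big),
\]
written with the operations of $F$. All the maps $\theta_x$ are bijective.

For $F=\mathbb R_{>0}$ there is no idempotent. So in Theorem~\ref{main}(b) compactness cannot be weakened to local compactness.

For the tropical semifield $(\mathbb Z,\max,+)$ one gets
\[
s(x,y)=\big(\max(x,y,x+y),\ y+\max(0,-x)\big).
\]
Here $0$ is stationary, and the idempotents $0,-1,-2,\dots$ form an infinite chain. So the existence of an idempotent does not imply \eqref{eq:star}, even if all $\theta_x$ are bijective.
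\end{exa}

Condition (3) holds, for example, if $S$ has an idempotent and is right cancellative, or if the set of idempotents is finite and nonempty. It also holds if $S$ has an idempotent and all orbits of $s$ on $S\times S$ are finite, since \eqref{eq:R} then remains valid. The proof of Theorem~\ref{thm:order} uses a common period of the orbits to produce an idempotent. We do not know whether finiteness of all orbits is enough by itself.

\end{document}
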